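\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bP}{\mathbf P}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
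\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}

\title[Sharp local smoothing on hyperbolic space]{Sharp local smoothing estimates for Schr\"odinger equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time local smoothing estimates on $\Hp^d$, $d\geq2$, whose spatial weights are optimal at every frequency. The principal part may be a large nontrapping perturbation of the Laplacian. For time-dependent coefficients, the estimate holds up to a localized error if the potential satisfies $\limsup r^2|V|<\frac14$ and the first order coefficient decays like $r^{-3/2}$ in a square summable sense. For time-independent self-adjoint operators with $\limsup r^2|V|<\frac34$, it holds with no error and no spectral hypothesis when frequency is measured by the operator itself. The constants $\frac14$ and $\frac34$ and the square summability condition are sharp. This strengthens theorems of Lawrie, L\"uhrmann, Oh and Shahshahani, which lose weight at low frequency and assume decay faster than $r^{-3}$, a small metric perturbation and, for the estimate without error, the absence of a threshold resonance.
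\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with local smoothing for the equation
\begin{equation}\label{eq:S}
(-i\p_t+H)u=F,\qquad u(0)=u_0,
\end{equation}
on hyperbolic space $(\Hp^d,h)$, $d\ge2$, where
\[
Hu=-\dv(a\,\na u)+\tfrac1i\big(b\cdot\na u+\dv(bu)\big)+Vu
\]
has bounded, possibly time-dependent coefficients. Let $r$ be the distance to a fixed origin and $\rho=\frac{d-1}2$, so that $L_0=-\Delta-\rho^2$ has spectrum $[0,\infty)$. A free wave with $L_0\approx\la^2$ travels at speed about $\la$. It should therefore spend time at most $R/\la$ in a ball of radius $R\geq1/\la$. We ask for which $H$ this remains true for all $\la>0$.

Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS} proved such an estimate for $\la\gtrsim1$, together with a weaker one, with weight $r^{-3/2}$, for $\la\les1$. Their coefficients decay faster than $r^{-3}$, and $a-h^{-1}$ is small and obeys a vanishing condition at the origin. They raised the problems of optimizing the low frequency weight, relaxing the decay, removing the vanishing condition, and allowing nontrapping metrics \cite[Remarks 1.6, 1.7 and 1.17]{LLOS}. We solve these problems for metrics asymptotic to $h$, and we identify the borderline decay.

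\subsection{Statements of the main results}

Let $B_R=\{r<R\}$, $A_0=B_2$, and $A_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\geq1$. Space-time norms are taken over $I\times\Hp^d$, where $I\ni0$ is a compact interval. No constant depends on $I$. As in \cite{LLOS}, we localize frequencies with $\bP_s=sL_0e^{-sL_0}$, but we use all $s>0$.

\begin{defn}
For $\la>0$ let
\begin{gather*}
\|v\|_{Y_\la}=\sup_{R\geq1/\la}R^{-\frac12}\|v\|_{L^2(I\times B_R)},\\
\|G\|_{Y_\la^*}=\la^{-\frac12}\|G\|_{L^2(I\times B_{1/\la})}+\sum_{\la R=2,4,\dots}R^{\frac12}\|G\|_{L^2(I\times(B_R\setminus B_{R/2}))}.
\end{gather*}
The local smoothing norm is
\[
\|u\|_X^2=\int_0^\infty\la\,\|\bP_{\la^{-2}}u\|_{Y_\la}^2\,\frac{d\la}\la,
\]
and $\|F\|_{X^*}=\sup\{|\ang{F,\psi}_{t,x}|:\psi\in L^2(I;H^1),\ \|\psi\|_X\le1\}$.
\end{defn}

We will see that $\|\ang r^{-1}u\|_{L^2_{t,x}}\les\|u\|_X$. The principal part is always subject to the following hypothesis.

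\begin{itemize}
\item[(A)] The tensor $a$ is real, symmetric and uniformly elliptic. On each set $\R\times B_R$ it is uniformly continuous and has two bounded spatial derivatives. As $r\to\infty$,
\[
\sup_t\big(|a-h^{-1}|+|\na a|\big)=o(r^{-2}).
\]
Finally, $a$ is nontrapping: for each $R$, the geodesic segments of the metrics $a(t)^{-1}$ that lie in $B_R$ have length bounded uniformly in $t$.
\end{itemize}

\subsubsection{Large time-dependent perturbations}
Set
\[
[b]^2=\sum_{j\geq0}2^{3j}\|(b,\na b)\|^2_{L^\infty(\R\times A_j)}.
\]

\begin{thm}\label{t:td}
Assume \textup{(A)}. Let $b$ be real and $V$ complex, with
\begin{equation}\label{eq:hyp-td}
[b]<\infty,\qquad\limsup_{r\to\infty}\,r^2\sup_t|V|<\tfrac14.
\end{equation}
Then there is $R$ such that every solution $u\in C(I;L^2)\cap L^2(I;H^1)$ of \eqref{eq:S} satisfies
\begin{equation}\label{eq:td}
\|u\|_{X}+\|u\|_{L^\infty L^2}\les\|u_0\|_{L^2}+\|F\|_{X^*+L^1L^2}+\|u\|_{L^2(I\times B_R)}.
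\end{equation}
If $a=h^{-1}$, this holds for every solution $u\in C(I;L^2)$.

Moreover, there is $\varepsilon_0>0$ such that \eqref{eq:td} holds uniformly for the coefficients $a+a_1$, $b+b_1$, $V+V_1$, whenever $a_1$ is real and symmetric, $b_1$ and $V_1$ are complex, and
\begin{equation}\label{eq:pert}
\|\ang r^2(a_1,\na a_1,V_1)\|_{L^\infty_{t,x}}+[b_1]\le\varepsilon_0.
\end{equation}
\end{thm}

The tensor $a_1$ needs no regularity in time and no vanishing at the origin.

\subsubsection{Stationary symmetric operators}
Now let the coefficients be real and independent of $t$, and assume
\begin{equation}\label{eq:hyp-st}
\sum_{j\geq0}2^j\|(b,\na b)\|_{L^\infty(A_j)}<\infty,\qquad
-\tfrac{13}4<\liminf_{r\to\infty}r^2V\le\limsup_{r\to\infty}r^2V<\tfrac34.
\end{equation}
Then $L=H-\rho^2$ is self-adjoint with domain $H^2$. The next theorem makes no spectral assumption. It allows a threshold resonance, and it allows infinitely many eigenvalues below the threshold.

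\begin{thm}\label{t:unc}
Assume \textup{(A)} and \eqref{eq:hyp-st}. Then the spectrum of $L$ in $[0,\infty)$ is purely absolutely continuous, and
\begin{equation}\label{eq:res}
\|1_{B_{N_1}}(L-\la^2-i\epsilon)^{-1}1_{B_{N_2}}\|_{L^2\to L^2}\les\la^{-1}\sqrt{N_1N_2}
\end{equation}
for all $\la>0$, $0<|\epsilon|\le\la^2$ and $N_1,N_2\geq1/\la$. If $\psi\in C_c^\infty(0,\infty)$ and $\Psi_\la=\psi(\la^{-2}L)$, then solutions of \eqref{eq:S} satisfy, uniformly in $\la>0$,
\begin{equation}\label{eq:unc}
\la^{\frac12}\|\Psi_\la u\|_{Y_\la}+\|\Psi_\la u\|_{L^\infty L^2}\les\|\Psi_\la u_0\|_{L^2}+\la^{-\frac12}\|\Psi_\la F\|_{Y_\la^*}.
\end{equation}
\end{thm}

Squaring and integrating against $d\la/\la$ gives the analogue of the $X$ estimate with $\Psi_\la$ in place of $\bP_{\la^{-2}}$. Resonances matter only when one returns to the free frequency decomposition. Let $\dot H^1$ be the completion of $C_c^\infty$ in the norm $\ang{L_0u,u}^{1/2}$. A \emph{threshold resonance} is a nonzero $\phi\in\dot H^1$ with $L\phi=0$. Write $P_c=1_{[0,\infty)}(L)$.

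\begin{thm}\label{t:st}
Assume \textup{(A)}, \eqref{eq:hyp-st} and $\liminf r^2V>-\frac14$. The estimate
\begin{equation}\label{eq:st}
\|P_cu\|_X+\|P_cu\|_{L^\infty L^2}\les\|u_0\|_{L^2}+\|F\|_{X^*+L^1L^2}
\end{equation}
holds for all solutions $u\in C(I;L^2)$ of \eqref{eq:S} if and only if $H$ has no threshold resonance.
\end{thm}

\begin{cor}\label{c:pert}
Let $H$ have real time-independent coefficients satisfying \textup{(A)} and \eqref{eq:hyp-td}, and let it have no eigenvalue and no threshold resonance. If $\varepsilon_0$ is small enough, then \eqref{eq:td} holds without its last term for all perturbations obeying \eqref{eq:pert}.
\end{cor}

\begin{rem}[Comparison with \cite{LLOS}]
The norm $Y_\la$ is equivalent to the norm $LE_s$ of \cite{LLOS} with $s=\la^{-2}$. By Lemmas \ref{l:w} and \ref{l:X}(a), the low frequency part of the norm $LE$ is bounded by $\|\ang r^{-1}u\|_{L^2_{t,x}}\les\|u\|_X$. Hence $\|u\|_{LE}\les\|u\|_X$ and, by \cite[Remark 1.4]{LLOS}, $\|F\|_{X^*}\les\|F\|_{LE^*}$. The nonresonance condition of \cite{LLOS} implies ours by \cite[Proposition 1.13]{LLOS}. So Theorems \ref{t:td} and \ref{t:st} have weaker hypotheses and stronger conclusions than \cite[Theorems 1.5 and 1.11]{LLOS}. For solutions in $L^2H^1$, the same is true of Theorem \ref{t:td} and Corollary \ref{c:pert} compared with \cite[Theorems 1.15 and 1.16]{LLOS}.
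\end{rem}

\subsubsection{Optimality}
Let $U=\frac14(r^{-2}-\sinh^{-2}r)$, so that $U\approx\ang r^{-2}$ and $r^2U\to\frac14$. Below, coefficients that are not mentioned are those of $-\Delta$.

\begin{thm}\label{t:opt}\leavevmode
\begin{enumerate}
\item With $I=\R$, one has $\|e^{it\Delta}u_0\|_X\approx\|u_0\|_{L^2}$ for every $u_0\in L^2$.
\item Let $0\le\chi\le1$ be smooth and radial, zero on a large ball and one near infinity. Then \eqref{eq:td} fails, for every $R$, in each of the cases
\[
V=-U,\qquad b=\chi U^{\frac12}\p_r,\qquad a=(1-\rho^{-2}\chi U)h^{-1}.
\]
In the first two there is no threshold resonance, and \eqref{eq:st} fails too.
\item There is a real time-independent $V$ with $\limsup r^2|V|=\frac34$ for which \eqref{eq:unc} fails, even with $F=0$.
\item Let $0\le\gamma_j\le1$ and $\sum\gamma_j^2=\infty$. Then \eqref{eq:td} fails for some smooth real $b$, periodic in $t$, with $\|(b,\na b)\|_{L^\infty(\R\times A_j)}\le\gamma_j2^{-3j/2}$.
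\end{enumerate}
\end{thm}

Thus the critical power of decay for $b$ is $1$ in the stationary case and $\frac32$ in the time-dependent case. We do not claim that the dyadic summability in \eqref{eq:hyp-st}, or the number $-\frac{13}4$, is optimal.

\subsection{History and related works}

\subsubsection{Euclidean space}
The space $X$ is modeled on that of Tataru \cite{Tat}. Theorems \ref{t:td} and \ref{t:st} are hyperbolic counterparts of results of Marzuola, Metcalfe and Tataru \cite{MMT}, whose potentials have a sufficiently small inverse-square tail. Escape functions enter local smoothing through Craig, Kappeler and Strauss \cite{CKS} and Doi \cite{Doi}. Doi also showed that a trapped geodesic of a smooth metric prevents the gain of half a derivative. The norms in \eqref{eq:res} are those of Agmon and H\"ormander \cite{AH}, rescaled. The number $\frac34$ is familiar as the borderline for zero energy eigenfunctions in $\R^3$; see \cite{HJL} and its references.

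\subsubsection{Hyperbolic space}
Kaizuka \cite{Kai} proved global smoothing estimates for the free equation using the Helgason transform, and Germain and L\'eger \cite{GL} obtained $L^p$ resolvent bounds, with applications to small potentials. Borthwick and Marzuola \cite{BM} and Chen \cite{Chen} treat exponentially decaying perturbations under a nonresonance assumption. On compact energy intervals above the threshold, bounds of the type \eqref{eq:res} are known in great generality; see Ito and Skibsted \cite{IS}. Bouclet \cite{Bou} excluded a threshold eigenvalue on asymptotically hyperbolic manifolds under stronger decay assumptions on the potential. For the shifted wave equation in $d\geq3$, Dai and Wang \cite{DW} recently proved local energy estimates for small time-dependent perturbations with summable inverse-square decay.

Our low frequency argument uses the spherical energy method of Kato \cite{K59}. The constant $\frac14$ comes from pointwise domination of the resolvent kernel, which Hansmann and Krej\v ci\v r\'ik \cite{HK} used on $\Hp^3$. The example in Theorem \ref{t:opt}(4) is a time-periodic relative of the von Neumann--Wigner potential.

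\subsection{Structure of the paper}
Section \ref{s:prelim} fixes notation, Section \ref{s:over} describes the strategy, and Section \ref{s:LP} studies $X$. Low and high frequencies are treated in Sections \ref{s:low} and \ref{s:high}. The stationary theorems are proved in Section \ref{s:stat}, the time-dependent ones in Section \ref{s:td}, and Theorem \ref{t:opt} in Section \ref{s:opt}.

\section{Preliminaries and function spaces}\label{s:prelim}

\subsection{Notation}
An unlabeled norm is an $L^2$ norm. The space-time norms have evident versions for functions of $x$ alone, which we denote by the same symbols. We put $D_t=-i\p_t$ and, after multiplying $u$ and $F$ by $e^{it\rho^2}$, work with
\[
L=H-\rho^2=L_0+M+\cB+V,
\]
where $m=a-h^{-1}$, $Mu=-\dv(m\na u)$ and $\cB u=\frac1i(b\cdot\na u+\dv(bu))$. In energy estimates an unbounded weight $w$ is tacitly replaced by $\min(w,N)$, with $N\to\infty$ at the end.

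Under either \eqref{eq:hyp-td} or \eqref{eq:hyp-st} we can choose $\alpha_j$ with $\sum2^j\alpha_j<\infty$ and $2^{-2j}+\|(m,\na m,b,\na b,V)\|_{L^\infty(\R\times A_j)}=o(\alpha_j)$. Let $\mu(r)=C\sum\alpha_j\ang{2^{-j}r}^{-2}$ with $C$ large. Then $\mu$ is decreasing and integrable, $\mu=o(1/r)$, $|\mu^{(k)}|\les\ang r^{-k}\mu$, and
\begin{equation}\label{eq:mu}
\ang r^{-2}+|(m,\na m,b,\na b,V)|\le\mu,\quad\text{with left side }o(\mu)\text{ as }r\to\infty.
\end{equation}

\subsection{The shifted Laplacian}
In polar coordinates, with $\cA=-\sinh^{-2}r\,\Delta_{\mathbb S^{d-1}}$,
\begin{equation}\label{eq:polar}
(\sinh r)^\rho L_0(\sinh r)^{-\rho}=-\p_r^2+\cA+\rho(\rho-1)\sinh^{-2}r.
\end{equation}
Let $\varphi>0$ be the smooth radial solution of $L_0\varphi=0$, and set $\zeta=-\na\log\varphi$ and $\D u=\na u+\zeta u$. Then
\[
L_0=\D^*\D,\qquad\D(\chi u)=\chi\D u+u\na\chi,\qquad\cB u=\tfrac1i\big(b\cdot\D u-\D^*(bu)\big).
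\]
By \eqref{eq:polar}, $(\sinh r)^\rho\varphi$ is asymptotically affine. So $\zeta$ is bounded, and
\begin{equation}\label{eq:zeta}
\zeta=\big(\rho\coth r+O(r^{-1})\big)\na r\qquad(r\geq1).
\end{equation}
The function $\varphi_*=r^{1/2}(\sinh r)^{-\rho}$ satisfies $L_0\varphi_*\geq U\varphi_*$ for $r>0$. This gives the Hardy--Poincar\'e inequality (compare \cite[Lemma 5.2]{LLOS})
\begin{equation}\label{eq:hardy}
\|\D u\|^2\geq\|U^{\frac12}u\|^2+\|\varphi_*\na(u/\varphi_*)\|^2 .
\end{equation}
For $\la\geq0$ we write
\[
\om_\la=\la+\ang r^{-1},\qquad\fe_\la(u)=|\D u|+\om_\la|u|.
\]
The form of $L$ can be written as
\begin{equation}\label{eq:form}
\ang{Lu,v}=\int a(\D u,\overline{\D v})+\tilde b\cdot\D u\,\bar v+u\,\overline{\tilde b\cdot\D v}+\tilde c\,u\bar v,
\end{equation}
with bounded coefficients $\tilde b=o(r^{-1})$ and $\tilde c=V+o(r^{-2})$. Suppose $u\in H^2$, $|z|\les\la^2$ and $|\na w|\les\om_\la w$. Taking $v=w^2u$ yields the Caccioppoli inequality
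\begin{equation}\label{eq:cacc}
\|w\,\fe_\la(u)\|^2\les\|w\om_\la u\|^2+\int w^2|u|\,|(L-z)u|.
\end{equation}

\subsection{Auxiliary spaces}
Let $\|v\|_Y=\sup_\la\|v\|_{Y_\la}$ and $\|v\|_W=\|v\|_Y+\|\na v\|_Y$. For $\nu\le\la$ we have $\|v\|_{Y_\nu}\le\|v\|_{Y_\la}\le(\la/\nu)^{1/2}\|v\|_{Y_\nu}$. Also $\|\mu^{1/2}v\|\les\|v\|_{Y_1}$. The inhomogeneous version of $X$ is the real interpolation space $Z=(Y,W)_{1/2,2}$. Sums over frequencies are dyadic. By the equivalence of the $K$- and $J$-methods \cite[Chapter 3]{BL},
\begin{equation}\label{eq:KJ}
\|v\|_Z^2\approx\sum_{\la\geq1}\la\,\cK_\la(v)^2\approx\inf_{v=\sum v_\la}\sum_{\la\geq1}\big(\la\|v_\la\|_Y^2+\la^{-1}\|v_\la\|_W^2\big),
\end{equation}
where $\cK_\la(v)=\inf\{\|v'\|_Y+\la^{-1}\|v''\|_W:v=v'+v''\}$. We define $Z^*$ in the same way as $X^*$. Interpolation shows that $\|\chi v\|_{L^2H^{1/2}}\les\|v\|_Z$ for $\chi\in C_c^\infty$. In each of $X,X^*,Z,Z^*$, a product $\theta(t)f(x)$ has norm comparable to $\|\theta\|_{L^2(I)}$ times the norm of $f$, because $f\mapsto\theta f$ and $v\mapsto\int\bar\theta v\,dt$ have norm $\|\theta\|_{L^2}$ on $Y_\la$, $Y$ and $W$.

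We pass from resolvents to evolutions by Kato's smoothness theory \cite{K66}. The second assertion below is Plancherel's theorem applied to $e^{-\epsilon|t|}\Gamma F$ on each half-line.

\begin{lem}\label{l:kato}
Let $L$ be self-adjoint and $\Gamma F(t)=\int_0^te^{-i(t-s)L}F(s)\,ds$. Let $J_\alpha$ be bounded operators from $L^2$ to Hilbert spaces with $\|J_\alpha(L-z)^{-1}J_\beta^*\|\le C$ for all $\alpha,\beta$ and $z\notin\R$. Then $\|J_\alpha e^{-itL}f\|_{L^2_t}\les C^{1/2}\|f\|$, and $J_\alpha\Gamma J_\beta^*$ has norm at most $C$ on $L^2_t$.
\end{lem}

\section{Overview of the scheme}\label{s:over}

At bounded frequency we work with the resolvent. By \eqref{eq:polar} the equation is an ordinary differential equation in $r$ with values in $L^2(\mathbb S^{d-1})$. Its angular part $\cA$ decreases exponentially, so it has a favorable sign for every weight growing no faster than $e^r$. In the region $r<1/\la$ we use the weight $r^3$. This gives a positive commutator when $|r^2V+\frac54|<2$, and what it controls is the unweighted $L^2$ norm. A compactness argument then produces an eigenfunction rather than a resonance, and faster growing weights show that the eigenfunction vanishes. This is why Theorem \ref{t:unc} needs no spectral assumption.

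At high frequency we work with the evolution and use three multipliers: an escape function on a large ball, a radial vector field outside it, and functions of one Euclidean variable near the origin. The last ones act on pieces with small frequency support and use only ellipticity. They replace the vanishing condition of \cite{LLOS}.

For Theorem \ref{t:td}, a frequency cutoff makes the second order perturbation harmless. The remaining terms are treated as perturbations of the free flow, with the exact constant for the potential.

\section{Weighted regularity theory and the space $X$}\label{s:LP}

Let $T_\la=\la^2(L_0+\la^2)^{-1}$. Call a weight $w>0$ \emph{$\la$-admissible} if $|\na w|\le\eta\,\om_\la w$, where $\eta\in(0,\frac12)$ is a small constant. Each power of $\ang r$ is comparable to a $1$-admissible weight.

\begin{lem}\label{l:w}
Let $w$ be $\la$-admissible. If $v\in H^1$ and $(L_0+\la^2)v=f+\D^*g$, then
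\begin{equation}\label{eq:w}
\|w\,\fe_\la(v)\|\les\|w\om_\la^{-1}f\|+\|wg\|.
\end{equation}
The operators
\[
T_\la,\quad\la^{-1}\D T_\la,\quad\la^{-1}T_\la\D^*,\quad(\la^{-2}L_0)^ke^{-L_0/\la^2},\quad\la^{-1}e^{-L_0/\la^2}\D^*,
\]
and for $\la\geq1$ also $\la^{-1}\na T_\la$, $\la^{-1}T_\la\dv$ and $\la^{-2}\na^2T_\la$, are uniformly bounded in the norm $\|w\cdot\|$ and in $Y_\nu$ for $\nu\le\la$. In the same norms $\D T_\la f$ is controlled by $\D f$. Finally,
\begin{equation}\label{eq:TY}
\|T_\la f\|_Y+\la^{-1}\|T_\la f\|_W\les\|f\|_{Y_\la}\qquad(\la\geq1).
\end{equation}
\end{lem}

\begin{proof}
We use the conjugation method of Combes--Thomas and Davies. For small $\eta$, \eqref{eq:hardy} gives
\[
\Re\ang{(L_0+\la^2)v,w^2v}=\|\D(wv)\|^2+\la^2\|wv\|^2-\|v\na w\|^2\approx\|w\,\fe_\la(v)\|^2 .
\]
This proves \eqref{eq:w}. It also shows that the form of $w(L_0+\la^2)w^{-1}$ is uniformly sectorial, so the heat bounds follow from analyticity of the semigroup. For second derivatives use Bochner's formula, which gives $\|w\na^2v\|\les\|w\Delta v\|+\la\|w\na v\|$ when $\la\geq1$. For $\D T_\la f$, apply \eqref{eq:w} to $(L_0+\la^2)(f-T_\la f)=\D^*\D f$. The bounds in $Y_\nu$ follow from $\|f\|_{Y_\nu}\approx\sup_{R\geq1/\nu}R^{-1/2}\|e^{-\eta r/R}f\|$.

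In normal coordinates, apply the trace inequality $\int_{|x_1|<R}|g|^2\les R\|g\|\|\p_1g\|$ to $g$ equal to $v$ times a cutoff at scale $1/\la$. This gives
\begin{equation}\label{eq:trace}
\|v\|_Y\les\|v\|_{Y_\la}+\la^{-1}\|\na v\|_{Y_\la}\qquad(\la\geq1),
\end{equation}
and \eqref{eq:TY} follows.
\end{proof}

\begin{lem}\label{l:X}
The following hold uniformly in $\la>0$ and $\Lambda\geq1$.
\begin{itemize}
\item[(a)] $\|\ang r^{-1}u\|\les\|u\|_X\les\|\D u\|$.
\item[(b)] $\|u\|_X\les\la^{1/2}\|u\|_{Y_\la}+\la^{-1/2}\|\D u\|_{Y_\la}$.
\item[(c)] $\|u\|_X\les\|u\|_Z$ and $\|(1-T_1)u\|_Z+\|\D T_1u\|_{Y_1}\les\|u\|_X$.
\item[(d)] $\|T_\Lambda u\|_X+\Lambda^{1/2}\|(1-T_\Lambda)u\|_Y\les\|u\|_X$.
\item[(e)] $\|\cB u\|_{X^*}\les[b]\,\|u\|_X$, also for complex $b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c(\nu)=\nu^{1/2}\|\bP_{\nu^{-2}}u\|_{Y_\nu}$, so that $\|u\|_X=\|c\|_{L^2(d\nu/\nu)}$.

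\pfstep{Upper bounds for $\|u\|_X$} Since $c(\nu)\le\nu\|\bP_{\nu^{-2}}u\|$, the spectral theorem gives $\|u\|_X\les\|\D u\|$. Writing $\bP_s=se^{-sL_0}\D^*\D$, we get from Lemma \ref{l:w}
\[
c(\nu)\les\min\big(\nu^{\frac12}\|u\|_Y,\ \nu^{-\frac12}\|\D u\|_Y\big).
\]
This proves $\|u\|_X\les\|u\|_Z$, and (b) with $Y$ in place of $Y_\la$. To get (b), split $u$ with a cutoff at $r\approx1/\la$. On the outer piece the norms $Y$ and $Y_\la$ are equivalent. On the inner piece use $\|\cdot\|_X\les\|\D\cdot\|$.

\pfstep{Decomposition} We have $u=\int_0^\infty u_\nu\,d\nu/\nu$ with $u_\nu=8\bP_{\nu^{-2}}^2u$, and
\begin{equation}\label{eq:unu}
\|L_0^ku_\nu\|_{Y_\nu}\les\nu^{2k-\frac12}c(\nu).
\end{equation}
Since $u_\nu=T_\nu(1+\nu^{-2}L_0)u_\nu$, also $\|\D u_\nu\|_{Y_\nu}\les\nu^{1/2}c(\nu)$, and
\begin{equation}\label{eq:unu-hi}
\|u_\nu\|_Y+\nu^{-1}\|u_\nu\|_W\les\nu^{-\frac12}c(\nu)\qquad(\nu\geq1).
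\end{equation}
For $\nu\le1$, the weight $w=(\om_\nu/\nu)^\eta e^{-\eta\nu r}$ is $\nu$-admissible, and $w\om_\nu^{-1}\le\nu^{-1}e^{-\eta\nu r}$. By \eqref{eq:w} and \eqref{eq:unu}, $\|w\,\fe_\nu(u_\nu)\|\les c(\nu)$. Therefore
\begin{equation}\label{eq:unu-lo}
\|1_{B_R}\fe_0(u_\nu)\|\les(\nu R)^\eta c(\nu)\qquad(1\le R\le1/\nu).
\end{equation}

\pfstep{Proof of \textup{(a)}, \textup{(c)} and \textup{(d)}} For $R\geq1$ and all $\nu$,
\[
R^{-1}\|1_{B_R}u_\nu\|\les\min\big((\nu R)^\eta,(\nu R)^{-\frac12}\big)c(\nu),
\]
and Schur's test finishes (a). For $\nu\le1$, \eqref{eq:unu-lo} gives $\|\D T_1u_\nu\|_{Y_1}\les\|\D u_\nu\|_{Y_1}\les\nu^\eta c(\nu)$, and \eqref{eq:TY} gives $\|(1-T_1)u_\nu\|_W=\|T_1L_0u_\nu\|_W\les\nu c(\nu)$. Together with \eqref{eq:unu-hi} and \eqref{eq:KJ}, this proves (c).

The operator $T_\Lambda$ commutes with $\bP_s$ and is bounded on every $Y_\nu$; for $\nu>\Lambda$ use \eqref{eq:TY}. So it is bounded on $X$. Finally, $\|(1-T_\Lambda)u_\nu\|_Y\les\nu^{-1/2}c(\nu)$ for $\nu\geq\Lambda$, while for $\nu\le\Lambda$
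\[
\|(1-T_\Lambda)u_\nu\|_Y=\Lambda^{-2}\|T_\Lambda L_0u_\nu\|_Y\les\Lambda^{-2}(\Lambda/\nu)^{\frac12}\nu^{\frac32}c(\nu)=\Lambda^{-\frac12}(\nu/\Lambda)c(\nu).
\]

\pfstep{Proof of \textup{(e)}} Cauchy--Schwarz over the sets $A_j$ gives
\begin{equation}\label{eq:b}
\iint|(b,\na b)|\,|f|\,|g|\les[b]\,\|f\|_{Y_1}\|\ang r^{-1}g\|.
\end{equation}
In $\ang{\cB u,\psi}$ split each argument by $T_1+(1-T_1)$. In the low-low term write $\cB$ in terms of $\D$, and use \eqref{eq:b}, (a) and (c). In a mixed term put the derivative on the low factor and the $Y_1$ norm on the high factor. For the high-high term, \eqref{eq:b} shows that the form is bounded on $W\times Y$ and on $Y\times W$. It is therefore bounded on $Z\times Z$, by \eqref{eq:KJ} and Schur's test.
\end{proof}

By (a), (c) and \eqref{eq:TY}, we also have $\|u\|_Z\les\|u\|_{L^2H^1}$.

\section{Smoothing for low frequencies}\label{s:low}

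In this section we assume the hypotheses of Theorem \ref{t:unc}, fix $\Lambda_0\geq1$, and let $0\le\la\le\Lambda_0$. Constants may depend on $\Lambda_0$. We abbreviate $\om=\om_\la$.

\begin{prop}\label{p:low}
Estimate \eqref{eq:res} holds for $0<\la\le\Lambda_0$, and $0$ is not an eigenvalue of $L$.
\end{prop}

\subsection{The spherical energy}
Let $\tilde V=V+\rho(\rho-1)\sinh^{-2}r$. Let $\vartheta=\chi(\la r)/2r$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $y\in H^2_{\rm loc}((0,\infty)\times\mathbb S^{d-1})$ define, with norms and inner products in $L^2(\mathbb S^{d-1})$,
\[
p=y'-\vartheta y,\qquad E_+=\|p\|^2+(r^{-2}+\la^2)\|y\|^2,\qquad E=E_+-\ang{\cA y,y}.
\]
With a large constant $C_0\geq6$, put
\[
\ka_\la=\frac3{r(1+\la r)}+\frac{C_0\la}{(1+\la r)^2}.
\]
Then $\ka_\la\geq3/r$ if $\la r\le1$, and $\ka_\la\geq C_0/(4\la r^2)$ if $\la r\geq1$.

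\begin{lem}\label{l:E}
There are $\delta>0$, $C_0$ and $R_0$ with the following property. If $-y''+(\cA+\tilde V-\la^2)y=g$, $r\geq R_0$ and $\ka_\la\le\ka\le1$, then
\[
E'+\ka E\geq\delta\ka\big(E_++\ang{\cA y,y}\big)-2\|g\|\|p\|.
\]
\end{lem}

\begin{proof}
Using $y'=p+\vartheta y$ and $\cA'=-2\coth r\,\cA$, we compute
\begin{align*}
E'={}&-2\vartheta\|p\|^2+2\big(\vartheta(r^{-2}+\la^2)-r^{-3}\big)\|y\|^2+2\Re\ang{(\tilde V+r^{-2}-\vartheta'-\vartheta^2)y,p}\\
&+2(\coth r-\vartheta)\ang{\cA y,y}-2\Re\ang{g,p}.
\end{align*}
By \eqref{eq:hyp-st} there are $\delta\le\frac12$ and $R_0\geq2$ with $|r^2\tilde V+\frac54|\le2-3\delta$ for $r\geq R_0$. If $\la r\le1$, the first line equals
\[
-\frac1r\big(\|p\|^2+r^{-2}\|y\|^2\big)+\frac{\la^2}r\|y\|^2+2\Re\Big\langle\Big(\tilde V+\frac5{4r^2}\Big)y,p\Big\rangle\geq-\frac{3(1-\delta)}rE_+ .
\]
If $\la r\geq1$, it is at least $-CE_+/(\la r^2)$. For large $C_0$ it is at least $-(1-\delta)\ka_\la E_+$ in both cases. It remains to note that $2(\coth r-\vartheta)-\ka\geq\frac12$.
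\end{proof}

\subsection{An exterior estimate}
Enlarge $R_0$ so that $\ka_\la+\mu\le\frac12$ for $r\geq R_0$. Let $\sigma$ be any integrable function on $[R_0,\infty)$ with $0\le\sigma\le\frac12$ and $|\sigma'|\le2\sigma/r$. Set
\[
\ka=\ka_\la+\mu+\sigma,\qquad w=\exp\int_{R_0}^r\ka,
\]
and extend both as constants to $r\le R_0$. Integrating $\ka_\la$ gives
\begin{equation}\label{eq:wsize}
w\approx\om^{-3}\exp\int_{R_0}^r\sigma .
\end{equation}

\begin{lem}\label{l:ext}
Let $u\in H^2$ and $|\epsilon|\le\la^2$, and let $f=(L-\la^2-i\epsilon)u$ have compact support. Then, with $\fe=\fe_\la(u)$,
\begin{equation}\label{eq:ext}
\int w\ka\,\fe^2\les\|u\|^2_{H^1(B_{R_1})}+\int\frac w\ka|f|^2+|\epsilon|\int\frac w\om\,\fe^2 .
\end{equation}
The constant and the radius $R_1$ do not depend on $\la$, $\epsilon$ or $\sigma$.
\end{lem}

\begin{proof}
We first note that $\int w\om\fe^2<\infty$. For $\la>0$ the weight is bounded. For $\la=0$ we have $w\om\approx_\sigma\ang r^2$, and \eqref{eq:cacc} applies. Since $\sigma=O(1/r)$, the left side of \eqref{eq:ext} is finite too.

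Write $(M+\cB)u=\D^*k_1+k_0$, where $k_1=m\na u+ibu$ and $k_0=-\zeta\cdot m\na u-ib\cdot\D u$. Then
\[
|k_1|\les(|m|+|b|)\,\om^{-1}\fe,\qquad|k_0|\les(|m|\om^{-1}+|b|)\,\fe.
\]
Let $\Omega=\om+\ka$. We have $|m|\om^{-1}=o(\ka_\la)$, $|m|+|b|=o(\mu)$ and $\mu=o(\om)$. Consequently
\begin{equation}\label{eq:k}
|k_1|\les\fe,\qquad\Omega|k_1|+|k_0|\le o(1)\,\ka\,\fe\quad(r\to\infty),
\end{equation}
uniformly in the parameters.

We remove the divergence term by an elliptic correction. Let $u_1$ be the finite energy solution of $(L_0+C_1\Omega^2)u_1=\D^*k_1$, and put $\fe_1=|\D u_1|+\Omega|u_1|$. Pairing with $\tilde w^2u_1$ gives $\|\tilde w\fe_1\|\les\|\tilde wk_1\|$ whenever $|\na\tilde w|^2\le\frac12C_1\Omega^2\tilde w^2$. Since $|\ka'|\les\ka/r$, one value of $C_1$ serves for the weights $(w/\ka)^{1/2}\Omega$, $(w/\om)^{1/2}$ and $(w\om)^{1/2}$. The sum $u_2=u+u_1$ solves
\[
(L_0+V-\la^2)u_2=f+i\epsilon u-k_0+O(\Omega^2)u_1,
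\]
so $u_2\in H^2_{\rm loc}$.

Apply Lemma \ref{l:E} to $y=(\sinh r)^\rho\chi_1u_2$, where $\chi_1$ vanishes for $r\le R_0$ and equals $1$ for $r\geq R_0+1$. By \eqref{eq:zeta}, $E_++\ang{\cA y,y}$ is comparable to the integral of $\fe_\la(\chi_1u_2)^2$ over the geodesic sphere of radius $r$. In particular $\int w\om E_+\,dr<\infty$, so $wE_+\to0$ along a sequence of radii. Integrate $(wE)'=w(E'+\ka E)$ up to these radii, and use $E\le E_+$ and Cauchy--Schwarz. Since $w\ka\,\fe_1^2\le(w/\ka)\Omega^2\fe_1^2$, we find
\begin{align*}
\int w\ka\,\fe^2\les{}&\int_{B_{R_0+1}}\fe^2+\int\frac w\ka\big(|f|^2+|k_0|^2+\Omega^2\fe_1^2\big)+|\epsilon|\int w|u|(\fe+\fe_1)\\
\les{}&\int_{B_{R_0+1}}\fe^2+\int\frac w\ka\big(|f|^2+|k_0|^2+\Omega^2|k_1|^2\big)+|\epsilon|\int\frac w\om\,\fe^2 .
\end{align*}
By \eqref{eq:k}, the contribution of $k_0$ and $k_1$ from $r\geq R_1$ is absorbed if $R_1$ is large. On $B_{R_1}$ we have $w\le e^{R_1}$ and $\ka\geq\mu(R_1)$.
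\end{proof}

\subsection{Absence of exponentially decaying solutions}

\begin{lem}\label{l:uc}
If $u\in H^2_{\rm loc}$, $Lu=\la^2u$ and $\int e^{r/4}\fe_0(u)^2<\infty$, then $u=0$.
\end{lem}

\begin{proof}
In this proof integrals, and the divergence $\dv'$, refer to the product measure on $(0,\infty)\times\mathbb S^{d-1}$. Gradients are still measured by $h$, and $\slashed\na$ is the angular part of the gradient. Let $y=(\sinh r)^\rho u$ and $L'=-\dv'a\na$. Then
\begin{equation}\label{eq:y}
|(L'-\la^2)y|\le o(1)(|\na y|+|y|),\qquad\int_{r>1}e^{r/5}(|\na y|^2+|y|^2)<\infty.
\end{equation}
Let $\delta=\frac1{20}$, $\tau>0$ and $\phi=\delta r+\tau N(1-e^{-r/N})$, so that $\phi'\geq\delta$ and $|\phi''|\le\phi'/N$. Let $v=e^\phi\chi y$, where $\chi$ vanishes for $r\le R$ and equals $1$ for $r\geq R+1$. Below, $o(1)$ denotes a quantity that is small for large $R$ and $N$, uniformly in $\tau$. We have
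\[
e^\phi(L'-\la^2)(\chi y)=L'v-(\la^2+a^{rr}\phi'^2)v+2\phi'a(\na r,\na v)+o(1)\phi'v .
\]
Multiply by $2\Xi\bar v$, where $\Xi=e^{\delta r}a\na r$, and integrate the real part. By \eqref{eq:y} there is no contribution from infinity. Note that $\dv'\Xi=(\delta+o(1))e^{\delta r}$. The first term gives
\begin{multline*}
\int2\Re\big(a^{jk}\p_jv\,(\na_k\Xi^l)\,\p_l\bar v\big)-(\na_\Xi a+a\dv'\Xi)(\na v,\na\bar v)\\
=\int e^{\delta r}\big(\delta|\p_rv|^2+(2-\delta)|\slashed\na v|^2+o(1)|\na v|^2\big).
\end{multline*}
The second gives $\int e^{\delta r}(\delta+o(1))(\la^2+\phi'^2)|v|^2$. The third is nonnegative, and the fourth is absorbed. Hence
\[
\int e^{\delta r}\big(|\na v|^2+\phi'^2|v|^2\big)\les\int e^{\delta r+2\phi}|(L'-\la^2)(\chi y)|^2,
\]
uniformly in $\tau$ and in large $R$ and $N$. Fix $R$ so large that, by \eqref{eq:y}, the part $r\geq R+1$ of the right side is absorbed. Letting $N\to\infty$ gives $\int_{r>R+1}e^{2\tau r}|y|^2\le C_ue^{2\tau(R+1)}$. As $\tau$ is arbitrary, $u=0$ for $r>R+1$. Unique continuation holds for elliptic operators with real Lipschitz principal part and bounded lower order terms \cite[Theorem 17.2.6]{Hor}, so $u=0$.
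\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
We use the two families
\[
\sigma_N=\frac N{(r+N)^2},\qquad\sigma^N=\frac{N^2}{4(r+N)^2}.
\]
Note that $\int\sigma_N\le1$, while $\sigma^N\nearrow\frac14$ as $N\to\infty$. If $u\in H^2$ and $Lu=0$, then \eqref{eq:ext} with $\sigma=\sigma^N$ and $N\to\infty$ gives $\int e^{r/4}\fe_0(u)^2<\infty$. So $u=0$ by Lemma \ref{l:uc}.

Now let $\la>0$, let $f$ be supported in $B_{N_2}$, and set
\[
u=(L-\la^2-i\epsilon)^{-1}f,\qquad\cU=\la^{-\frac12}\|u\|_{Y_\la},\qquad\cF=\la^{-\frac32}N_2^{\frac12}\|f\|.
\]
We must show that $\cU\les\cF$. If $\sigma\geq\sigma_N$ with $N\geq1/\la$, then $\ka\gtrsim\om/(\la N)$ on $B_N$. Self-adjointness gives
\begin{equation}\label{eq:charge}
|\epsilon|\|u\|^2\le\int|f||u|\le\la^2\cF\cU.
\end{equation}
By \eqref{eq:cacc} with weight $\om^{-2}$, and since $|\epsilon|\le\la^2$, it follows that $|\epsilon|\int\om^{-4}\fe^2\les\cF\cU$. So for $\sigma\geq\sigma_{N_2}$, \eqref{eq:wsize} and \eqref{eq:ext} yield
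\begin{equation}\label{eq:ext2}
\int w\ka\,\fe^2\les\|u\|^2_{H^1(B_{R_1})}+e^{\int\sigma}(\cF^2+\cF\cU).
\end{equation}
For $\sigma=\sigma_{N_1}+\sigma_{N_2}$ the left side dominates $(\la N_1)^{-1}\|u\|^2_{L^2(B_{N_1})}$. Taking the supremum over $N_1\geq1/\la$, we get
\[
\cU\les\|u\|_{H^1(B_{R_1})}+\cF.
\]

Suppose that $\cU\les\cF$ fails. Then there is a sequence with $\|u_n\|_{H^1(B_{R_1})}=1$, $\cU_n\les1$, $\cF_n\to0$ and $\la_n\to\la_\infty\in[0,\Lambda_0]$. We have $\|f_n\|\to0$, and $\|u_n\|^2_{L^2(B_N)}\les1+\la_nN$ for all $N$. By local elliptic regularity a subsequence converges in $H^1_{\rm loc}$ to some $u\neq0$. Then \eqref{eq:charge} forces $\epsilon_n\to0$, so $Lu=\la_\infty^2u$. Apply \eqref{eq:ext2} to $u_n$ with $\sigma=\sigma^N+\sigma_{N_{2,n}}$. Let first $n\to\infty$ and then $N\to\infty$. Fatou's lemma gives $\int e^{r/4}\fe_0(u)^2<\infty$, which contradicts Lemma \ref{l:uc}.
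\end{proof}

\section{Smoothing for high frequencies}\label{s:high}

Here the coefficients may depend on time.

\begin{prop}\label{p:high}
Assume \textup{(A)} and \eqref{eq:mu}, with $b$ real. If $v\in C(I;L^2)\cap L^2(I;H^1)$ and $(D_t+L)v=F$, then
\[
\|v\|_Z\les\cN:=\|v\|_{L^\infty L^2}+\|F\|_{Z^*+L^1L^2}+\|v\|_{Y_1}.
\]
For small $\varepsilon_0$ this holds uniformly with $a+a_1$ in place of $a$, where $a_1$ obeys \eqref{eq:pert}.
\end{prop}

We include $a_1$ in $m$ and double $\mu$. The symbol $\cE$ stands for any quantity that is bounded by $(\delta+C\varepsilon_0)\|v\|_Z^2+C_\delta\cN^2$ for every $\delta>0$. These constants may depend on the radius $R$ below, which is eventually fixed independently of $v$, $I$ and $a_1$. It suffices to prove $\|v\|_Z^2\le\cE$.

For local arguments we identify $\Hp^d$ with $\R^d$ by the radial diffeomorphism that preserves volume. We need two facts about a pseudodifferential operator $Q$ with symbol in $S^0_{1,0}$. The first is the commutator estimate of Calder\'on and Coifman--Meyer (see \cite{Tay}):
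\begin{equation}\label{eq:CM}
\|[Q,\phi]f\|_{H^s}\les\|\phi\|_{W^{1,\infty}}\|f\|_{H^{s-1}},\qquad0\le s\le1.
\end{equation}
The second is that $Q$ is bounded on the Euclidean version of $Y$. Indeed, its kernel is $O(|x-y|^{-d})$, so
\[
\|1_{|x|<R}Qf\|\les\sum_{k\geq1}2^{-kd/2}\|1_{|x|<2^kR}f\|\les R^{\frac12}\|f\|_Y ,
\]
as $d\geq2$. If the kernel has compact support, then $Q$ is bounded on $Y$ and $W$, hence on $Z$. Both facts are uniform over bounded sets of symbols, which may depend on $t$.

\subsection{Propagation across a large ball}

\begin{lem}\label{l:doi}
Let $\chi_0\in C_c^\infty$ with $0\le\chi_0\le1$. Let $R$ be large, and let $0\le\chi_1\le1$ be smooth, supported in $\{R-3<r<R\}$ and equal to $1$ on $\{R-2\le r\le R-1\}$. Then
\[
\|\chi_0v\|^2_{L^2H^{1/2}}\le CR\,\|\chi_1v\|^2_{L^2H^{1/2}}+\cE,
\]
where $\|f\|_{H^{1/2}}=\|(1+L_0)^{1/4}f\|$ and $C$ does not depend on $R$.
\end{lem}

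\begin{proof}
The Hessian of $\cosh r$ is $h\cosh r$. By (A), along a unit speed geodesic of $a(t)^{-1}$ the function $f=\cosh r$ therefore satisfies $f''\geq f/4$ outside a fixed ball. With the nontrapping condition, this shows that a geodesic spends time $O(R)$ in $B_R$ and does not return after leaving it.

Following \cite{Doi}, let $p_t(x,\xi)=-\int_0^\infty\tilde\chi(\gamma(s))\,ds$. Here $\gamma$ is the unit speed geodesic of $a(t)^{-1}$ issued from $(x,\xi)$, and $\tilde\chi\in C_c^\infty(B_{R+2})$ is a cutoff equal to $1$ on $B_{R+1}$. Over $B_{R+1}$ this symbol is homogeneous of degree zero and Lipschitz on $|\xi|=1$, uniformly in $t$. It satisfies $|p_t|\le CR$ and $\{a(t)(\xi,\xi),p_t\}\geq c|\xi|$. By interpolation, $a$ and $\na a$ are uniformly continuous on $\R\times B_{R+1}$. So the last inequality persists over $B_R$ if we mollify $p_t$ in $(x,\xi)$ and then patch the symbols at a fine grid of times by a partition of unity. This produces a smooth symbol $p$, with all derivatives bounded uniformly in $t$.

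Let $\chi\in C_c^\infty(B_{R-1})$ be a cutoff equal to $1$ on $B_{R-2}$, with $|\na\chi|\les1$. Let $Q(t)$ be self-adjoint, with principal symbol $\chi p$ and kernel supported in $B_R\times B_R$. Let $a'$ be a spatial mollification of $a$ with $\|a-a'\|_{W^{1,\infty}(B_{R+1})}\le\delta'$ for all $t$. For small $\delta'$,
\[
\{a'(\xi,\xi),\chi p\}\geq\tfrac c2\chi_0^2|\xi|-CR\chi_1^2|\xi|.
\]
The operator $\chi_j(1+L_0)^{1/2}\chi_j$ has principal symbol $\chi_j^2|\xi|$. So the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Hor} gives
\[
\ang{i[-\dv a'\na,Q]v,v}\geq\tfrac c2\|\chi_0v\|_{H^{1/2}}^2-CR\|\chi_1v\|^2_{H^{1/2}}-C_{R,\delta'}\|v\|^2_{L^2(B_R)}.
\]
Now integrate $\frac d{dt}\ang{Qv,v}$ over $I$. By \eqref{eq:CM} with $s=\frac12$, the coefficient $a-a'+a_1$ contributes at most $C_R(\delta'+\varepsilon_0)\|v\|_Z^2$. The operators $[\cB,Q]$, $QV$ and $\p_tQ$ are bounded on $L^2(B_R)$. The boundary terms and the source contribute $O(\cN^2+\cN\|v\|_Z)$.
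\end{proof}

\subsection{The radial multiplier}
Fix a large dyadic $\Lambda$, depending only on $\eta$ and $\sup|\mu'/\mu|$, and write $v_\la=T_\la v$. In this subsection sums run over $\la\geq\Lambda$.

\begin{lem}\label{l:mor}
We have $\sum\la^{-1}\|\na v_\la\|^2_{Y_1}\le\cE$, and $\|\chi v\|^2_{L^2H^{1/2}}\le\cE$ for each $\chi\in C_c^\infty$.
\end{lem}

\begin{proof}
For a weight $w$ let $S(w)=\sum\la^{-1}\|w\na v_\la\|^2$. By Lemma \ref{l:w} and the identity $[T_\la,\chi]=-\la^{-2}T_\la[L_0,\chi]T_\la$, we have $\|\na T_\la(\chi v)-\chi\na v_\la\|\les_\chi\|v\|_{Y_1}$. So the spectral theorem gives
\begin{equation}\label{eq:Schi}
S(\chi)\approx\|\chi v\|^2_{L^2H^{1/2}}\quad\text{modulo }O_\chi(\|v\|_{Y_1}^2),
\end{equation}
with comparison constants independent of $\chi$.

\pfstep{Step 1: The multiplier} Let $K\geq1$ be a constant to be chosen. Take $R_0\geq2$ with $K\mu(R_0)\le1$, and $R\geq R_0+4$. Let $\ka$ equal $1$ for $r\le R$ and $K\mu$ for $r\geq R+1$, joined by a fixed cutoff. Let $\chi_*$ increase from $0$ to $1$ on $[1,2]$. For arbitrary radii $R_\la\geq1$ define
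\begin{gather*}
\bar\beta=\exp\int_0^r\ka,\qquad w=(\bar\beta\mu)^{\frac12},\qquad\beta_\la=\chi_*\bar\beta\Big(1+\frac r{r+R_\la}\Big),\\
iQ_\la=2\beta_\la\p_r+\dv(\beta_\la\p_r).
\end{gather*}
The function $\bar\beta$ is bounded. In Steps 1 and 2, constants without a subscript do not depend on $K$, $R_0$, $R$ or $R_\la$. We have $|\beta_\la|+|\beta_\la'|+|\beta_\la''|\les\bar\beta$. By the choice of $\Lambda$, the weights $w$, $w/\mu$ and $\mu/w$ are $\la$-admissible.

Let $G_\la=[T_\la,M]v+T_\la(\cB+V)v$. Then $(D_t+L_0+M)v_\la=T_\la F-G_\la$, and hence
\begin{equation}\label{eq:id}
\Re\ang{(L_0+M)v_\la,iQ_\la v_\la}=\frac12\frac d{dt}\ang{Q_\la v_\la,v_\la}+\Re\ang{T_\la F-G_\la,iQ_\la v_\la}.
\end{equation}
For a vector field $\Xi$ and a real symmetric Lipschitz tensor $n$, integration by parts gives
\begin{multline*}
\Re\ang{-\dv(n\na f),(2\Xi+\dv\Xi)f}\\
=\Re\int2n^{jk}\p_jf\,(\na_k\Xi^l)\,\p_l\bar f-(\na_\Xi n)(\na f,\na\bar f)+n(\na f,\na\dv\Xi)\bar f.
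\end{multline*}
For $n=h^{-1}$ and $\Xi=\beta_\la\p_r$ this is the multiplier identity of \cite[Section 2.6]{LLOS}:
\[
\Re\ang{L_0f,iQ_\la f}=\int2\beta_\la'|\p_rf|^2+2\beta_\la\coth r\,|\slashed\na f|^2-\tfrac12\Delta\dv(\beta_\la\p_r)\,|f|^2 .
\]
Put $\sigma_\la=R_\la(r+R_\la)^{-2}$. The last coefficient is $O_{K,R}(\mu+\sigma_\la)$, so the last term is $O_{K,R}(\|f\|_{Y_1}^2)$. The case $n=m$ contributes $O(\|w\na f\|^2+\|wf\|^2)$. For $r\geq2$, both $2\beta_\la'$ and $2\beta_\la$ are at least $\bar\beta(\ka+\sigma_\la)$.

\pfstep{Step 2: The commutator} Let $f=v_\la$, $\psi=iQ_\la f$ and $g=T_\la\psi$. We have $\|(\mu/w)\psi\|\les\|w\na f\|+\|wf\|$, and
\[
\ang{[T_\la,M]v,\psi}=\la^{-2}\big(\ang{m\na f,\na\Delta g}-\ang{m\na\Delta f,\na g}\big).
\]
The Ricci tensor is a multiple of $h$, so the curvature terms cancel when we commute $\na$ with $\Delta$. One integration by parts then bounds this expression by
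\[
C\la^{-2}\int\mu\big(|\na^2f||\na g|+|\na f||\na^2g|\big)\les\big(\la^{-1}\|w\na^2f\|+\|w\na f\|\big)\|(\mu/w)\psi\|.
\]
Since $L_0f=\la^2(v-f)$, we have
\[
\la^{-1}\|w\na^2f\|\les\la\|w(v-f)\|+\|w\na f\|+\|wf\|.
\]
The same quantity bounds $\|(w/\mu)T_\la(\cB+V)v\|$: split $v=f+(v-f)$ and write $\cB$ in divergence form on the second piece. Finally, $T_{2\nu}-T_\nu=\frac34\nu^{-2}T_{2\nu}\D^*\D T_\nu$, so
\[
\la^{\frac12}\|w(v-v_\la)\|\les\sum_{\nu\geq\la}(\la/\nu)^{\frac12}\,\nu^{-\frac12}\|w\D v_\nu\|.
\]
Schur's test now gives $\sum\la^{-1}|\ang{G_\la,Q_\la v_\la}_{t,x}|\le CS(w)+\cE$.

\pfstep{Step 3: Boundary and source terms} The $Q_\la$ are uniformly bounded from $H^{1/2}$ to $H^{-1/2}$, and $\sum\la^{-1}\|T_\la f\|^2_{H^{1/2}}\les\|f\|^2$. So the partial sums of $\sum\la^{-1}T_\la Q_\la T_\la$ are bounded on $L^2$. Lemma \ref{l:w} gives $\|Q_\la v_\la\|_{Y_\la}\les_{K,R}\la\cK_\la(v)$. By \eqref{eq:TY} and \eqref{eq:KJ}, the partial sums are therefore bounded on $Z$ as well. Hence the boundary and source terms in \eqref{eq:id}, divided by $\la$ and summed, are bounded by $\cE$.

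\pfstep{Step 4: Absorption} We have shown that
\[
\sum\la^{-1}\iint_{r\geq R_0}\bar\beta(\ka+\sigma_\la)|\na v_\la|^2\le C_1S(w)+\cE,
\]
with $C_1\geq1$ independent of $K$, $R_0$, $R$ and $R_\la$. Choose $K=2C_1$, and then fix $R_0$. Since $\ka\geq K\mu$ for $r\geq R_0$, this region of $S(w)$ is absorbed. With a cutoff $\chi_0$ equal to $1$ on $B_{R_0}$, we get
\begin{equation}\label{eq:absorb}
\sum\la^{-1}\iint_{r\geq R_0}\bar\beta(\ka+\sigma_\la)|\na v_\la|^2\le C_2S(\chi_0)+\cE,
\end{equation}
where $C_2$ is independent of $R$. The left side is at least $e^{R-3}S(\chi_1)$. On the other hand, Lemma \ref{l:doi} and \eqref{eq:Schi} give $S(\chi_0)\le CRS(\chi_1)+\cE$. Fixing $R$ large, we obtain $S(\chi_0)\le\cE$. Now take the supremum over the radii $R_\la$ in \eqref{eq:absorb}. This proves the first claim, and the second follows by \eqref{eq:Schi}.
\end{proof}

\subsection{Small scales at the origin}

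\begin{proof}[Proof of Proposition \ref{p:high}]
Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Write
\[
v=v_\Lambda+\sum_{\la\geq\Lambda}(v_{2\la}-v_\la),\qquad\|v_{2\la}-v_\la\|_{Y_1}\les\la^{-1}\|\D v_\la\|_{Y_1}.
\]
The norms $Y$ and $Y_1$ agree on functions supported outside $B_1$. So Lemma \ref{l:mor} and \eqref{eq:KJ} give $\|(1-\chi)v\|_Z^2\le\cE$.

It remains to estimate $f=\chi v$, and we work in $\R^d$. Extend the principal coefficients from $B_2$ to uniformly elliptic, uniformly Lipschitz coefficients $a^{jk}(t,x)$. By Lemma \ref{l:mor},
\[
(D_t-\p_ja^{jk}\p_k)f=\chi F+g,\qquad\|f\|^2_{L^2H^{1/2}}+\|g\|^2_{L^2H^{-1/2}}\le\cE.
\]
Fix a small $\delta_0>0$. Take a partition of unity $1=\sum_{n\geq0}S_n$ by Fourier multipliers with uniform symbol bounds and bounded overlap, with the following supports. That of $S_0$ is $|\xi|\le4$. For $n\geq1$, that of $S_n$ is $|\xi-\la_n\mathbf e_n|\le\delta_0\la_n$, where $\la_n\geq1$ and $|\mathbf e_n|=1$. Each dyadic range contains $O(1)$ of the $\la_n$. Let $f_n=S_nf$. For $n\geq1$ choose any $R_n\geq(\delta_0\la_n)^{-1}$, and set
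\[
\theta_n=\arctan\frac{x\cdot\mathbf e_n}{R_n},\qquad w_n^2=\frac{R_n}{R_n^2+(x\cdot\mathbf e_n)^2},\qquad\text{so that}\quad\na\theta_n=w_n^2\mathbf e_n .
\]
On $f_n$, the operator $-i\na-\la_n\mathbf e_n$ acts as $\delta_0\la_n$ times convolution with a fixed Schwartz function, $L^1$-rescaled to length $(\delta_0\la_n)^{-1}$. Since $w_n(x)\le2(1+|x-y|/R_n)w_n(y)$,
\[
\|w_n(-i\na-\la_n\mathbf e_n)f_n\|\le C\delta_0\la_n\|w_nf_n\|,
\]
with $C$ independent of $\delta_0$. For small $\delta_0$, ellipticity therefore gives
\[
\Re\int a(\na\theta_n,-i\na f_n)\bar f_n\gtrsim\la_n\|w_nf_n\|^2 .
\]
The left side equals $\frac12\frac d{dt}\int\theta_n|f_n|^2-\Re\ang{iG_n,\theta_nf_n}$, where
\[
G_n=(D_t-\p_ja^{jk}\p_k)f_n=S_n(\chi F+g)+\p_j[S_n,a^{jk}]\p_kf .
\]
Integrate in time and sum over $n\geq1$. The boundary terms are $O(\cN^2)$. Applying \eqref{eq:CM} to $\sum\pm S_n$ and averaging over the signs gives $\sum\|[S_n,a^{jk}]\p_kf\|^2_{H^{1/2}}\les\|f\|^2_{H^{1/2}}$. Also $\|\theta_nf_n\|_{H^{1/2}}\les\la_n^{1/2}\|f_n\|$. So the commutators and $g$ contribute $\cE$.

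Let $\Sigma=\sum_{n\geq1}\la_n\|f_n\|_Y^2$, which is finite because $f\in L^2H^1$. By \eqref{eq:KJ}, $\|\chi\sum S_n(\theta_nf_n)\|_Z\les\Sigma^{1/2}$. Hence $F$ contributes $O(\cN\Sigma^{1/2}+\cN^2)$. By the Euclidean form of \eqref{eq:trace}, $\|f_n\|_Y\les\sup_{R_n}\|w_nf_n\|$. We conclude that $\Sigma\les\cE+\cN\Sigma^{1/2}$. Finally $\|f\|_Z^2\les\Sigma+\|f\|^2\le\cE$.
\end{proof}

\section{The stationary, symmetric case}\label{s:stat}

Write $\mathcal R(z)=(L-z)^{-1}$.

\subsection{Proof of Theorem \ref{t:unc}}

\pfstep{Step 1: The resolvent at high energy} Let $z=\la^2+i\epsilon$ with $\la$ large. By taking adjoints we may assume $0<\epsilon\le\la^2$. Let $f\in H^2$ and $g=(L-z)f$. Apply Proposition \ref{p:high} to $e^{-itz}f$ on $[-1/\epsilon,0]$. Since $\epsilon\|f\|^2\le\|g\|_{Z^*}\|f\|_Z$, we get
\begin{equation}\label{eq:Zres}
\|f\|_Z\les\|g\|_{Z^*}+\|f\|_{Y_1}.
\end{equation}
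Let $G=\mathcal R(-\la^2)$ and $\Phi=z^{-1}(z+\la^2)LG$. Then
\begin{equation}\label{eq:Phi}
\mathcal R(z)=\Phi\mathcal R(z)-\tfrac{\la^2}zG=\Phi\mathcal R(z)\Phi-\tfrac{\la^2}z(1+\Phi)G.
\end{equation}
For large $\la$ the form of $L+\la^2$ is coercive. The proof of Lemma \ref{l:w} then shows that $\Phi$ maps $Y$ to $Y_\la$ with norm $O(1)$, and $W$ to $Y_\la$ with norm $O(\la^{-1})$. Hence
\[
\|\Phi f\|_{Y_\la}\les\cK_\la(f)\les\la^{-\frac12}\|f\|_Z,
\]
and the same holds for $\Phi^*$. Also $\|Gg\|\les\|g\|_{H^{-1}}\les\|g\|_{Z^*}$. By the first identity in \eqref{eq:Phi}, $\|f\|_{Y_1}\les\la^{-1/2}\|f\|_Z+\|g\|_{Z^*}$. So for $\la\geq\Lambda_0$, with $\Lambda_0$ large, the last term of \eqref{eq:Zres} can be dropped. By the second identity, and since $\|(1+\Phi)G\|_{L^2\to L^2}\les\la^{-2}$, the operator $\mathcal R(z)$ maps $Y_\la^*$ to $Y_\la$ with norm $O(\la^{-1})$.

With Proposition \ref{p:low}, this proves \eqref{eq:res}. It follows that the spectrum in $(0,\infty)$ is absolutely continuous, and we know that $0$ is not an eigenvalue.

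\pfstep{Step 2: Spectral multipliers on $Y_\la$} Let $\tilde\psi\in C_c^\infty(0,\infty)$ be real and equal to $1$ on $\operatorname{supp}\psi$. Put $\tilde\Psi=\tilde\psi(\la^{-2}L)$ and $w=\max(1,\la r)$. By \eqref{eq:form},
\[
|\ang{[L,w]f,g}|\les\la\int_{\la r\geq1}\big(\fe_\la(f)|g|+|f|\,\fe_\la(g)\big).
\]
For $|z'|\les1$, \eqref{eq:cacc} with weight $\la/\om_\la$ gives
\[
\|1_{\la r\geq1}\fe_\la(\mathcal R(\la^2z')f)\|\les\la^{-1}|\Im z'|^{-1}\|f\|.
\]
Thus $\|[w,\la^2\mathcal R(\la^2z')]\|\les|\Im z'|^{-2}$, and the Helffer--Sj\"ostrand formula yields $\|[w,\tilde\Psi]\|\les1$. So $\tilde\Psi$ is uniformly bounded in the norms $\|w^{\pm1}\cdot\|$. For $R\geq1/\la$ we deduce
\[
\|1_{B_R}\tilde\Psi f\|\les\|1_{B_R}f\|+\la R\,\|w^{-1}1_{r\geq R}f\|\les R^{\frac12}\|f\|_{Y_\la}.
\]

\pfstep{Step 3: The evolution} The operators $J_R=(\la/R)^{1/2}1_{B_R}\tilde\Psi$, $R\geq1/\la$, satisfy the hypothesis of Lemma \ref{l:kato} uniformly in $\la$. If $\la^{-2}z$ is close to $\operatorname{supp}\tilde\psi$, this follows from \eqref{eq:res} and Step 2. Otherwise $\|\tilde\Psi^2\mathcal R(z)\|\les\la^{-2}$. Decomposing $\Psi_\la F=\tilde\Psi\Psi_\la F$ into the spatial pieces that define $Y_\la^*$, we obtain the $Y_\la$ bound in \eqref{eq:unc}. The $L^\infty L^2$ bound is dual to the homogeneous estimate.\qed

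\subsection{Proof of Theorem \ref{t:st}}
Apply \eqref{eq:hardy} to $u$ times a cutoff to the exterior of a large ball. With \eqref{eq:form} and $\liminf r^2V>-\frac14$, this gives, for some $R$,
\begin{equation}\label{eq:coerc}
\ang{Lu,u}\geq c\|\D u\|^2-C\|u\|^2_{L^2(B_R)}.
\end{equation}
The last term is compact on $\dot H^1$. So the negative spectrum consists of finitely many eigenvalues $E_j$, counted with multiplicity. Pairing $L\phi_j=E_j\phi_j$ with $\ang r^2\phi_j$ shows that $\ang r\phi_j\in L^2$. By Lemma \ref{l:X}(a), $\phi_j\in X\cap X^*$, so $P_c$ is bounded on $X$ and $X^*$.

\pfstep{Sufficiency} Suppose there is no resonance. Let $\|u\|_{(\la)}=\|\D u\|+\la\|u\|$, with dual norm $\|\cdot\|_{(\la)^*}$. We claim that, uniformly in $\la>0$,
\begin{equation}\label{eq:ell}
\|u\|_{(\la)}\les\|(L\pm i\la^2)u\|_{(\la)^*}.
\end{equation}
If not, take $\|u_n\|_{(\la_n)}=1$ with right side tending to $0$, and pair with $u_n$. The imaginary part gives $\la_n\|u_n\|\to0$. The real part and \eqref{eq:coerc} give $\|u_n\|_{L^2(B_R)}\gtrsim1$. So $\la_n\to0$, and a weak limit of $u_n$ in $\dot H^1$ is a resonance. This proves \eqref{eq:ell}.

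Conjugation by a weight with $|\na w|\le\eta'\la w$ changes the form \eqref{eq:form} by $O(\eta')\|u\|_{(\la)}\|v\|_{(\la)}$. So \eqref{eq:ell} survives it when $\eta'$ is small. Therefore $G=\mathcal R(i\la^2)$ satisfies $\|\D Gf\|_{Y_\la}+\la\|Gf\|_{Y_\la}\les\la^{-1}\|f\|_{Y_\la}$, and Lemma \ref{l:X}(b) gives
\begin{equation}\label{eq:GX}
\|Gf\|_X\les\la^{-\frac32}\|f\|_{Y_\la}.
\end{equation}
The same holds for $G^*$. For $z\notin\R$ with $|z|=\la^2$ we write
\[
\mathcal R(z)=G+(z-i\la^2)G^2+(z-i\la^2)^2G\mathcal R(z)G.
\]
The first two terms are bounded from $X^*$ to $X$, by \eqref{eq:ell} and Lemma \ref{l:X}(a). Suppose that $z$ lies outside fixed small discs around the $E_j$. Then $\mathcal R(z)$ maps $Y_\la^*$ to $Y_\la$ with norm $O(\la^{-1})$. This follows from \eqref{eq:res} if $|\Im z|\le\Re z$, and from the spectral theorem otherwise. By \eqref{eq:GX} and its dual, the third term is also bounded from $X^*$ to $X$. Since $\mathcal R(z)P_c$ is holomorphic in the discs, the maximum principle gives
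\[
|\ang{\mathcal R(z)P_cg_1,g_2}|\les\|g_1\|_{X^*}\|g_2\|_{X^*}\qquad(z\notin\R,\ g_1,g_2\in L^2\cap X^*).
\]

Let $\alpha$ range over the measurable choices of radii $R(\nu)\geq1/\nu$, for $\nu$ in a compact subset of $(0,\infty)$. Define $J_\alpha u\in L^2(d\nu/\nu;L^2)$ by
\[
(J_\alpha u)(\nu)=\big(\nu/R(\nu)\big)^{\frac12}1_{B_{R(\nu)}}\bP_{\nu^{-2}}u .
\]
Then $\|u\|_X=\sup_\alpha\|J_\alpha u\|_{L^2_t}$, and Lemma \ref{l:kato} applies to $J_\alpha P_c$. It gives the homogeneous estimate, and it gives $\|P_c\Gamma^*J_\alpha^*g\|_X\les\|g\|_{L^2_t}$. The function $P_c\Gamma^*J_\alpha^*g$ lies in $L^2H^1$, and pairing it with $F$ yields $\|P_c\Gamma F\|_X\les\|F\|_{X^*}$. The remaining bounds in \eqref{eq:st} follow from the homogeneous estimate by Minkowski's inequality and duality.

\pfstep{Necessity} Assume \eqref{eq:st}, and let $\phi\in\dot H^1$ solve $L\phi=0$. Let $\phi_N=\chi(r/N)\phi$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$. By \eqref{eq:polar} and \eqref{eq:zeta},
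\[
\|L\phi_N\|_{X^*}\les\|\ang rL\phi_N\|\les\|1_{r\geq N}\fe_0(\phi)\|\to0 .
\]
Apply \eqref{eq:st} to the time-independent function $\phi_N$ and let $|I|\to\infty$. This gives $\|P_c\phi_N\|_X\to0$. Also $\ang{\phi_N,\phi_j}=E_j^{-1}\ang{L\phi_N,\phi_j}\to0$. Hence $\phi=0$.\qed

\section{Proof of Theorem \ref{t:td} and Corollary \ref{c:pert}}\label{s:td}

\begin{lem}\label{l:quarter}
Let $V'(t,x)$ be complex, with $|V'|\le\theta U$ and $\theta<1$. Then for $u\in C(I;L^2)$,
\[
\|u\|_X\les_\theta\|u(0)\|+\|(D_t+L_0+V')u\|_{X^*+L^1L^2}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:BS}
\|U^{\frac12}(L_0-k^2)^{-1}U^{\frac12}\|_{L^2\to L^2}\le1\qquad(\Im k>0).
\end{equation}
For $d=3$ and $d=2$ the resolvent kernels at distance $\varrho$ are, respectively,
\[
\frac{e^{ik\varrho}}{4\pi\sinh\varrho}\qquad\text{and}\qquad\frac1{2\pi}\int_\varrho^\infty\frac{e^{iks}\,ds}{\sqrt{2\cosh s-2\cosh\varrho}} .
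\]
They are dominated pointwise by the kernels with $k$ replaced by $i\Im k$. For that value, \eqref{eq:BS} follows from $U\le L_0$. In general, on spherical harmonics of degree $\ell$ the operator \eqref{eq:polar} is
\[
-\p_r^2+\Big(\big(\ell+\tfrac{d-2}2\big)^2-\tfrac14\Big)\sinh^{-2}r.
\]
For $d\geq4$ it is essentially self-adjoint on $C_c^\infty(0,\infty)$, and it already occurs in dimension $2$ or $3$. Since $U$ is radial, \eqref{eq:BS} follows for all $d$.

Theorem \ref{t:st} for $H=-\Delta$ is the case $V'=0$. In general write $u=u^{(0)}-i\Gamma(V'u)$, where $\Gamma$ is the free Duhamel operator and $u^{(0)}$ solves the free equation with the same data and source. By \eqref{eq:BS} and Lemma \ref{l:kato},
\[
\|U^{\frac12}u\|\le\|U^{\frac12}u^{(0)}\|+\theta\|U^{\frac12}u\|.
\]
So $\|V'u\|_{X^*}\les\|U^{1/2}u\|\les_\theta\|u^{(0)}\|_X$, and the free estimate applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:td}]
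By Lemma \ref{l:X}(a) and (e), the terms with $b_1$ and $V_1$ can be moved into $F$ and absorbed. We include $a_1$ in $m$. Set $\mathcal I=\|u_0\|+\|F\|_{X^*+L^1L^2}$ and
\[
\|u\|_*=\|T_1u\|_X+\|(1-T_1)u\|_Y+\|\ang r^{-1}u\|.
\]

\pfstep{Step 1: High frequencies} The mass identity gives
\[
\|u\|^2_{L^\infty L^2}\les\mathcal I^2+\mathcal I\|u\|_X+\|\ang r^{-1}u\|^2 .
\]
The function $v=(1-T_1)u$ solves
\[
(D_t+L)v=(1-T_1)F+[T_1,M+\cB+V]u .
\]
In each term of the commutator, paired with a test function, let all derivatives fall on $T_1$. By Lemma \ref{l:w}, \eqref{eq:b} and $|(m,\na m,V)|\les\ang r^{-2}$, the commutator has $Z^*$ norm $O(\|\ang r^{-1}u\|)$. Proposition \ref{p:high} and Lemma \ref{l:X}(c) now give
\begin{equation}\label{eq:star}
\|u\|_X+\|u\|_{L^\infty L^2}\les\mathcal I+\|u\|_* .
\end{equation}
By Lemma \ref{l:X} and \eqref{eq:TY}, $\|f\|_*\les\min(\|f\|_X,\|f\|_Y)$. So for every $\Lambda\geq1$,
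\begin{equation}\label{eq:star2}
\|u\|_*\les\|T_\Lambda u\|_X+\Lambda^{-\frac12}\|u\|_X .
\end{equation}

\pfstep{Step 2: Low frequencies} By \eqref{eq:hyp-td}, $V=V'+V''$, where $|V'|\le\theta U$ with $\theta<1$, and $V''$ is supported in a fixed ball. Then
\begin{align*}
(D_t+L_0+V')T_\Lambda u={}&T_\Lambda F-T_\Lambda(M+\cB+V'')u\\
&+(1-T_\Lambda)(V'u)-V'(1-T_\Lambda)u .
\end{align*}
By Lemma \ref{l:X}(a) and (d) and duality, the second line has $X^*$ norm $O(\Lambda^{-1/2}\|u\|_X)$. Letting the derivatives fall on $T_\Lambda$, we find
\[
\|T_\Lambda Mu\|_{X^*}\le C_\Lambda\|\ang r(|m|+|\na m|)u\|.
\]
Given $\delta>0$, write $b=b'+b''$, where $[b']\le\delta$ and $b''$ is supported in a ball. Treat $b'$ by Lemma \ref{l:X}(e), and $b''$ in the same way as $m$. By (A) and Lemma \ref{l:quarter}, there is $R=R(\Lambda,\delta)$ with
\[
\|T_\Lambda u\|_X\les\mathcal I+\big(\Lambda^{-\frac12}+\delta+C_\Lambda\varepsilon_0\big)\|u\|_X+C_{\Lambda,\delta}\|u\|_{L^2(I\times B_R)}.
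\]
Insert this into \eqref{eq:star} and \eqref{eq:star2}. Choosing first $\Lambda$ and $\delta$, and then $\varepsilon_0$, proves \eqref{eq:td}.

\pfstep{Step 3: Rough solutions} Let $a=h^{-1}$ and $u\in C(I;L^2)$. Then $T_\la u\in C(I;H^2)$ solves the equation with source $T_\la F+[\cB+V,T_\la]u$. By Friedrichs' lemma the commutator tends to $0$ in $L^1L^2$ as $\la\to\infty$. Lemma \ref{l:X}(d) and Fatou's lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pert}]
Again only $a_1$ matters. Let $M_1=-\dv a_1\na$, and let $L$ denote the stationary operator. We treat $I=[0,T]$; negative times are similar. Let $\chi\in C_c^\infty$ equal $1$ on the ball $B_R$ of \eqref{eq:td}. For $g\in L^2H^2$ let $\psi$ solve $(D_t+L)\psi=\chi g$ with $\psi(T)=0$. Apply Theorem \ref{t:st} to $\psi$ and to $L\psi$. With local elliptic regularity, this gives
\[
\|\psi\|_X+\|\psi\|_{L^\infty L^2}+\|\ang r^{-1}(\na\psi,\na^2\psi)\|\les\|g\|_{L^2H^2}.
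\]
Pair the equation $(D_t+L)u=F-M_1u$ with $\psi$ and move $M_1$ onto $\psi$. We obtain $\|\chi u\|_{L^2H^{-2}}\les\mathcal I+\varepsilon_0\|u\|_X$. Lemma \ref{l:X} gives $\|\chi u\|_{L^2H^{1/2}}\les\|u\|_X$. By interpolation,
\[
\|u\|_{L^2(I\times B_R)}\le\delta\|u\|_X+C_\delta\big(\mathcal I+\varepsilon_0\|u\|_X\big).
\]
Insert this into \eqref{eq:td}, and take $\delta$ and then $\varepsilon_0$ small.
\end{proof}

\section{Proof of Theorem \ref{t:opt}}\label{s:opt}

We identify a radial function $u$ with $(\sinh r)^\rho u\in L^2(dr)$. For large $r$, the operator $L_0$ then becomes $-\p_r^2+O(e^{-2r})$, and a field $b\,\p_r$ gives $\cB=-i(2b\p_r+\p_rb)$.

\subsection{The weights}
The upper bound in (1) is part of Theorem \ref{t:st}. For the lower bound, let $0\ne f\in H^1$ and $u=e^{-itL_0}f$, and let $\chi$ be a cutoff. Then
\[
\Big|\frac d{dt}\int\chi(r/R)|u|^2\Big|\les R^{-1}\|\D f\|\|f\|.
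\]
For large $R$, half of the mass therefore stays in $B_R$ for a time $\gtrsim R\|f\|/\|\D f\|$. So $\|u\|^2_{Y_\la}\gtrsim\|f\|^3/\|\D f\|$. With $f=\bP_{\la^{-2}}u_0$ this reads
\[
\|f\|^2\les\big(\la\|u\|_{Y_\la}^2\big)^{\frac23}\big(\la^{-2}\|\D f\|^2\big)^{\frac13}.
\]
Integrate against $d\la/\la$. H\"older's inequality and the spectral theorem give $\|u_0\|^2\les\|e^{-itL_0}u_0\|_X^{4/3}\|u_0\|^{2/3}$.

\subsection{The constant $\frac14$}
Let $u_n=r^{1/2}g(n^{-1}\log r)$ with $0\neq g\in C_c^\infty(1,2)$. Then
\[
\Big(-\p_r^2-\frac1{4r^2}\Big)u_n=-n^{-2}r^{-\frac32}g''(n^{-1}\log r).
\]
For $V=-U$ this gives $\|\ang r^{-1}u_n\|\to\infty$ and $\|\ang rLu_n\|\to0$, while the supports leave every ball. Regard $u_n$ as a time-independent solution and let $|I|\to\infty$. By Lemma \ref{l:X}(a), \eqref{eq:td} fails. By \eqref{eq:hardy}, $L\geq0$, so $P_c=1$ and \eqref{eq:st} fails too. Again by \eqref{eq:hardy}, a resonance would be a multiple of $\varphi_*$, but $\ang r^{-1}\varphi_*\notin L^2$.

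The second operator is conjugate to $L_0-\chi^2U$ by the factor $\exp(i\int_0^r\chi U^{1/2})$. This factor preserves $\dot H^1$ and the weighted $L^2$ norms, so the same argument applies. In the third case $Mu_n=-Uu_n+O(r^{-5/2})$, and again $\|\ang rLu_n\|\to0$. This metric is nontrapping when $\chi$ has bounded derivative and vanishes on a large enough ball, because $\cosh r$ remains uniformly convex.

\subsection{The constant $\frac34$}
We may assume $\psi(1)\neq0$. For $n\geq1$ let $\nu=1+\frac1n$ and $g(x)=x^{1/2+\nu}(1+x)^{-2\nu}$. With $x=e^s$,
\[
x^2g''/g=\nu^2\tanh^2(s/2)-\tfrac\nu2\cosh^{-2}(s/2)-\tfrac14,
\]
so $|x^2g''/g|\le\frac34+O(\frac1n)$. Also $\|g\|\gtrsim1$. Cut $g$ off at the scales $x\approx\delta$ and $x\approx N$, to obtain $g_n$ supported in $[\delta,N]$. The error in the equation for $g$ has $L^2$ norm $O(\delta^{\nu-1}+N^{-1-\nu})$. Let $\tau=1/(nN)$. Since $\nu>1$, we can choose $N$ and then $\delta$ so that this error is at most $\tau^2/n$. Let $V_n$ be $g''/g+\tau^2$ times a cutoff that equals $1$ on $[\delta,N]$ and is supported in $[\delta/2,2N]$. Then
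\[
x^2|V_n|\le\tfrac34+O(\tfrac1n),\qquad\|(-\p_x^2+V_n-\tau^2)g_n\|\les n^{-1}\tau^2\|g_n\|.
\]
Dilate by $r=\ell_nx$, with $\ell_n$ growing so fast that the supports are disjoint and tend to infinity. Add the dilated potentials, and subtract $\rho(\rho-1)\sinh^{-2}r$ for $r\geq1$. The resulting $V$ has $\limsup r^2|V|=\frac34$. With $\la_n=\tau/\ell_n$, we have unit vectors $f_n$ supported in $B_{1/\la_n}$ such that $\|(L-\la_n^2)f_n\|\les\la_n^2/n$. By the spectral theorem,
\[
\|\Psi_{\la_n}e^{-itL}f_n-\psi(1)e^{-it\la_n^2}f_n\|\les(1+\la_n^2|t|)/n .
\]
Integrating over $|t|\le cn\la_n^{-2}$ gives $\la_n\|\Psi_{\la_n}e^{-itL}f_n\|^2_{Y_{\la_n}}\gtrsim n$. So \eqref{eq:unc} fails.

\subsection{Square summability}
We couple a standing wave of frequency one to a slowly varying wave. Fix a real $g_0\in C_c^\infty(1,2)$ with $\int g_0'^2=\frac12$, and a small $c>0$. On $[2^j,2^{j+1}]$, given a sign $\varsigma$ and a value $f_j=f(2^j)\in(0,2]$, define $g$, $f$, $k$ and $\theta$ by
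\begin{gather*}
g=c\gamma_jf_j2^{j/2}g_0(2^{-j}r),\qquad(f^2)'=2\varsigma gg'',\\
k=4g''/f,\qquad\theta'=1-gg''/f^2 .
\end{gather*}
Then $f\approx f_j$ on this interval, and $f_{j+1}^2=(1-\varsigma c^2\gamma_j^2)f_j^2$. We have $g=O(r^{1/2})$, $k=O(c\gamma_jr^{-3/2})$ and $f',\theta'-1=O(r^{-1})$, and each further derivative gains a factor $r^{-1}$. Set
\[
b=k\sin t\,(\sin\theta+\varsigma\cos\theta)\,\p_r .
\]
This obeys the required bound if $c$ is small. Modulo $O(r^{-2})$,
\begin{align*}
(D_t+L_0)g&=-g'',\\
(D_t+L_0)(e^{-it}f\cos\theta)&=2e^{-it}\big(f'\sin\theta+f(\theta'-1)\cos\theta\big)\\
&=-\tfrac12e^{-it}kg(\cos\theta-\varsigma\sin\theta),\\
\cB g&=\tfrac12(e^{-it}-e^{it})kg(\cos\theta-\varsigma\sin\theta),\\
\cB(e^{-it}f\cos\theta)&=g''(1-e^{-2it})(1-3\cos2\theta+3\varsigma\sin2\theta).
\end{align*}
In the sum, the nonoscillating terms cancel, and so do the terms with $e^{-it}$. The remaining terms have the phases $t\pm\theta$, $-2t$, $\pm2\theta$ and $-2t\pm2\theta$. On these, $D_t-\p_r^2$ acts to leading order as multiplication by $2$, $-2$, $4$ and $2$. Divide each term by this number, and let $u'=O(r^{-1})$ be minus the sum of the quotients. Then
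\[
u=e^{-it}f\cos\theta+g+u'\qquad\text{satisfies}\qquad(D_t+L)u=O(r^{-2}),
\]
and $g+u'$ has no component with time dependence $e^{-it}$.

Since $\sum\gamma_j^2=\infty$, we can group the intervals into consecutive blocks as follows. In the $n$th block $f$ starts at $1/n$, increases ($\varsigma=-1$) until it exceeds $1$, and then decreases ($\varsigma=1$) until it is below $1/n$. On one extra interval at each end we take $g=0$ and $b=0$, and there we cut $u$ off. Call the result $u_n$. It is supported in $r\geq R_n$, where $R_n\to\infty$. The cutoffs add to $(D_t+L)u_n$ two terms of the form $O(1/n)e^{-it}\phi$, besides further terms $O(r^{-2})$. Here
\[
\phi=N^{-1}\chi(r/N)\cos(\theta+\mathrm{const}),\qquad\chi\in C_c^\infty(1,2),\quad N=2^j .
\]
Any such $\phi$ satisfies $\phi=L_0\phi+O(r^{-2})$, and $L_0=(1+L_0)(1-T_1)$. By Lemma \ref{l:X}(a) and (d),
\[
\|\phi\|_{X^*}\les\|(1+L_0)\phi\|_{Y_1^*}+1\les1.
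\]
Therefore
\[
\|(D_t+L)u_n\|_{X^*}\les|I|^{\frac12}\big(R_n^{-\frac12}+n^{-1}\big).
\]
On the other hand, let $I$ consist of whole periods. Pair $u_n$ with $e^{-it}N^{-1}\chi(r/N)\cos\theta$, where $\chi\geq0$, on an interval where $f\approx1$. This gives $\|u_n\|_X\gtrsim|I|^{1/2}$. Letting $|I|\to\infty$ and then $n\to\infty$ contradicts \eqref{eq:td}.\qed

\end{document}
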